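\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\renewcommand{\phi}{\varphi}

\title{A Short Construction of Steady States for Nash Flows Over Time with Tolls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Construction of Steady States with Tolls}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We consider selfish routing over time in the Vickrey bottleneck model, where particles minimize travel time plus constant edge tolls. Rosner, Schr\"oder and Vargas Koch proved that every network can be preloaded so that an equilibrium is in steady state from the start.

We give a short proof of their theorem from textbook facts about static flows. We scale down capacities inside nested minimum cuts, solve one ordinary minimum cost flow problem, and check the equilibrium condition with a single identity. The construction takes polynomial time and also applies to several sources with a common sink.
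\end{abstract}

\section{Introduction}

Flows over time go back to Ford and Fulkerson \cite{FF58}. In traffic applications they are often combined with the bottleneck model of Vickrey \cite{Vic69}, in which flow that exceeds the capacity of an edge waits in a queue. Koch and Skutella \cite{KS11} described the equilibria of this model through static objects called thin flows, and Cominetti, Correa and Larr\'e \cite{CCL15} proved that equilibria exist. Cominetti, Correa and Olver \cite{CCO22} showed that the queues eventually freeze if the inflow is at most the capacity of a minimum cut. They also related the final queues to the dual of a minimum cost flow problem. For arbitrary inflow, Olver, Sering and Vargas Koch \cite{OSK22} proved that all queues eventually change at constant rates. Such a situation is called a \emph{steady state}.

Rosner, Schr\"oder and Vargas Koch \cite{RSV25} added a constant toll to each edge. Particles can then overtake each other, and an equilibrium that starts in the empty network may never reach a steady state. Their main theorem says that a steady state can nevertheless be constructed in every network, provided that one may place initial queues and fill the edges during a short opening period. Recently, Graf, Ritter and Vargas Koch \cite{GRV26} showed that equilibrium queues approach the set of steady state queues when the inflow is below the minimum cut capacity. For the construction of steady states they refer to \cite{RSV25}, which contains the only proof for arbitrary inflow that we know.

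That proof starts from Koch's existence theorem for thin flows \cite{Koc12}. The thin flow labels define a linear program with equality constraints, whose feasible solutions are shown to be thin flows again. An optimal dual solution is then modified along cuts until all queues are non-negative. Finally, inductions over paths bound first the derivative of the cost of a path and then its cost at time $0$.

\subsection{Our Contribution}

We prove the theorem of \cite{RSV25} in full, using no earlier result on flows over time or on thin flows. The proof has three steps.
\begin{enumerate}
\item We repeatedly scale down the capacities inside the smallest minimum cut. All cuts met on the way remain minimum, so \emph{every} maximum flow saturates them. This replaces both the existence theorem for thin flows and the analysis of the feasible solutions.
\item We solve a minimum cost flow problem with the scaled capacities. It has only lower and upper bounds on the edges, so its vertex potentials can be used without repair.
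\item We combine the scaling factor and the potential of each vertex into one affine function of time. A single identity on each edge then gives the equilibrium condition at all times, in place of the inductions over paths.
\end{enumerate}
The same argument handles several sources with a common sink, a case that is not covered in \cite{RSV25}.

Several ingredients come from earlier work. The plan of fixing growth rates first and obtaining queues from a dual solution is that of \cite{OSK22,RSV25}. Up to normalization, our edge costs and our formulas for inflow rates and initial queues are those of \cite{RSV25}, with our scaling factors in the role of thin flow labels. Peeling off nested bottleneck cuts underlies the computation of thin flows without resetting \cite{KS11,Koc12}, and is familiar from lexicographically optimal flows \cite{Meg74}. Labels that are normalized at the sink and measure arrival time plus tolls appear in \cite{GRV26}. Writing a queue as the positive part of a difference of labels is standard \cite{CCL15,GRV26}.

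\subsection{Structure of the paper}

Section~\ref{sec:model} recalls the model and states the facts on static flows that we use. Section~\ref{sec:steady} contains the theorem, its proof and the extension to several sources. Section~\ref{sec:discussion} closes with some remarks.

\section{Model}\label{sec:model}

We use the model of \cite{RSV25}. An instance consists of a finite directed graph $G=(V,E)$, a source $s$, a sink $t\neq s$ that is reachable from every vertex, and an inflow rate $u>0$. Edge $e$ has capacity $\nu_e>0$, transit time $\tau_e\ge0$ and toll $c_e\ge0$. We write $\tau_{\max}=\max_e\tau_e$ and $[x]^+=\max\{x,0\}$. The edges leaving and entering $v$ form the sets $\delta^+(v)$ and $\delta^-(v)$.

Each edge has an inflow rate $f_e^+(\theta)\ge0$, an outflow rate $f_e^-(\theta)\ge0$ that vanishes for $\theta<\tau_e$, and an initial queue $q_e^0\ge0$, measured in units of time. A particle entering $e$ at time $\theta\ge0$ waits for
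\begin{equation}\label{eq:wait}
q_e(\theta)=q_e^0+\frac1{\nu_e}\int_0^\theta\bigl(f_e^+(\xi)-f_e^-(\xi+\tau_e)\bigr)\,\mathrm d\xi
\end{equation}
and leaves at time $T_e(\theta)=\theta+q_e(\theta)+\tau_e$. The queue law is
\begin{equation}\label{eq:law}
f_e^-(\theta+\tau_e)=\begin{cases}\nu_e&\text{if }q_e(\theta)>0,\\ \min\{f_e^+(\theta),\nu_e\}&\text{if }q_e(\theta)=0.\end{cases}
\end{equation}

\begin{definition}
The rates $f=(f_e^+,f_e^-)_{e\in E}$ form a \emph{deficit flow until time $T$ with initial queues $q^0$} if, for all $\theta\ge0$, they obey \eqref{eq:law} and the net outflow
\[
\sum_{e\in\delta^+(v)}f_e^+(\theta)-\sum_{e\in\delta^-(v)}f_e^-(\theta)
\]
equals $u$ at $s$, is at most $0$ at $t$, and is at least $0$ at every other vertex, with equality there once $\theta\ge T$.
\end{definition}

So intermediate vertices may inject flow before time $T$, and flow is conserved afterwards. The cost of a path is its travel time plus its tolls. Let $c_v(\theta)$ be the least cost of a $v$-$t$ path that is entered at time $\theta$, with $c_t(\theta)=0$. Nothing below changes if walks are allowed in place of paths. An edge $e=vw$ is \emph{active} at time $\theta$ if
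\begin{equation}\label{eq:active}
c_v(\theta)=\tau_e+q_e(\theta)+c_e+c_w(T_e(\theta)).
\end{equation}

\begin{definition}
A deficit flow is a \emph{dynamic equilibrium} if, for almost all $\theta\ge0$, every edge with $f_e^+(\theta)>0$ is active at time $\theta$. It is in \emph{steady state} from time $T$ onward if every $q_e$ is affine on $[T,\infty)$.
\end{definition}

\subsection{Static Flows}

A \emph{cut} is a vertex set that contains the source but not the sink. Its capacity is the total capacity of the edges leaving it. We need three standard facts about networks with edge capacities $\kappa_e$; see \cite[Chapters 3, 6 and 9]{AMO93}.

\begin{description}
\item[(F1)] The maximum flow value equals the minimum cut capacity. Given a maximum flow $y$, a cut is minimum if and only if $y$ saturates all edges leaving it and vanishes on all edges entering it. This property is preserved under intersection, so there is a \emph{smallest} minimum cut, contained in all others.
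\item[(F2)] A non-negative flow with net outflow at least $0$ at every vertex other than $t$ is a sum of flows on cycles and flows on simple paths. The paths lead from vertices of positive net outflow to $t$.
\item[(F3)] If $y$ minimizes $\sum_e\gamma_ey_e$ subject to $0\le y\le\kappa$ and prescribed net outflows, then there are potentials $d\in\mathbb R^V$ such that for all $e=vw$,
\[
y_e>0\ \Rightarrow\ d_v-d_w-\gamma_e\ge0,\qquad y_e<\kappa_e\ \Rightarrow\ d_v-d_w-\gamma_e\le0.
\]
\end{description}
For rational data, all these objects can be computed in polynomial time.

\section{Computing the Steady State}\label{sec:steady}

We now prove the main theorem of \cite{RSV25}, together with a bound on the running time.

\begin{theorem}\label{thm:steady}
Every instance has a deficit flow $f$ until time $\tau_{\max}$, with suitable initial queues, such that
\begin{enumerate}
\item all inflow rates $f_e^+$ are constant,
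\item $f$ is in steady state from time $0$ onward,
\item $f$ is a dynamic equilibrium.
\end{enumerate}
For rational data, the rates and initial queues can be computed in polynomial time.
\end{theorem}

We first choose a label $\lambda_v$ for each vertex, then a static flow $y$ with potentials $d$, and finally read off $f$. The label $\lambda_v$ can be thought of as the fraction of the flow rate through $v$ that gets to the sink. The rest piles up in growing queues.

\subsection{Labels from Minimum Cuts}

\begin{lemma}\label{lem:labels}
There are labels $\lambda\in(0,1]^V$ with $\lambda_t=1$ and the following property. If each edge $e=vw$ is given capacity $\lambda_w\nu_e$, then an $s$-$t$-flow of value $\lambda_su$ exists, and every such flow $y$ satisfies, for all $e=vw$,
\begin{equation}\label{eq:slope}
y_e>0\ \Rightarrow\ \lambda_v\le\lambda_w,\qquad y_e<\lambda_w\nu_e\ \Rightarrow\ \lambda_v\ge\lambda_w.
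\end{equation}
\end{lemma}

\begin{proof}
Add a new source $\sigma$, which gets no label, and an edge $\sigma s$ with $\nu_{\sigma s}=u$. In this proof cuts separate $\sigma$ from $t$. Every edge $e=vw$, including the new one, has capacity $\lambda_w\nu_e$ for the current labels. Start with all labels equal to $1$, let $U$ be the minimum cut capacity at this moment, and repeat the following step.
\begin{quote}
Let $S$ be the smallest minimum cut. If $S=\{\sigma\}$, stop. Otherwise lower all labels in $S$ by the same amount, as far as possible without any cut capacity falling below $U$.
\end{quote}
Before the first step, all labels are positive, the minimum cut capacity is $U$, and the labels in $S$ are equal. Three observations show that each step preserves this.
\begin{enumerate}
\item[(a)] \emph{$S$ remains a minimum cut of capacity $U$.} The edges leaving $S$ have their heads outside $S$, so their capacities do not change.
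\item[(b)] \emph{The label of $S$ stays positive.} At label $0$, only edges from $\sigma$ to $V\setminus S$ would contribute to the capacity of the cut $\{\sigma\}$. These edges leave $S$. So does some edge of $E$, because $t$ is reachable from $S\setminus\{\sigma\}$. Hence $\{\sigma\}$ would have capacity less than $U$.
\item[(c)] \emph{The smallest minimum cut shrinks.} The step ends because some cut $X$ has capacity $U$ and is about to fall below it. An edge leaving $X$ thus has its head in $S$, so $S\not\subseteq X$. The new smallest minimum cut lies in $S\cap X$, which is a proper subset of $S$.
\end{enumerate}
The process therefore stops, after meeting cuts $S_0\supsetneq S_1\supsetneq\dots\supsetneq S_k=\{\sigma\}$. Once $S_i$ has been found, no label outside it changes. Hence $\lambda_t=1$, and \emph{every $S_i$ is a minimum cut for the final labels}. For $S_k$ this says that $U=\lambda_su$. So the maximum $\sigma$-$t$-flows are exactly the $s$-$t$-flows of value $\lambda_su$, extended to the new edge.

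Let $y$ be one of them and let $e=vw$. If $\lambda_v<\lambda_w$, then some step lowered $\lambda_v$ but not $\lambda_w$. Thus $e$ leaves some $S_i$, and $y_e=\lambda_w\nu_e$ by (F1). Likewise, if $\lambda_v>\lambda_w$, then $e$ enters some $S_i$, and $y_e=0$. This is \eqref{eq:slope}.
\qed
\end{proof}

\subsection{LP Representation}

With these labels, consider the minimum cost flow problem
\begin{equation}\label{eq:LP}
\begin{aligned}
\min\quad&\sum_{e=vw\in E}\Bigl(c_e+\frac{\tau_e}{\lambda_w}\Bigr)y_e\\
\text{s.t.}\quad&y\text{ is an $s$-$t$-flow of value }\lambda_su,\\
&0\le y_e\le\lambda_w\nu_e\qquad\text{for all }e=vw\in E.
\end{aligned}
\end{equation}
It is feasible by Lemma~\ref{lem:labels}. Its costs are non-negative, so by (F2) we can discard cycles and fix an optimal $y$ that is a sum of flows on simple $s$-$t$ paths. Take potentials $d$ as in (F3), shifted so that $d_t=0$, and put
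\[
\phi_v(\theta)=\frac{\theta}{\lambda_v}+d_v .
\]
This is our candidate for the arrival time plus tolls of a particle that is at $v$ at time $\theta$. Note that $\phi_t(\theta)=\theta$. For an edge $e=vw$, define
\begin{align*}
\Delta_e(\theta)&=\phi_v(\theta)-c_e-\phi_w(\theta+\tau_e)\\
&=\Bigl(\frac1{\lambda_v}-\frac1{\lambda_w}\Bigr)\theta+\Bigl(d_v-d_w-c_e-\frac{\tau_e}{\lambda_w}\Bigr).
\end{align*}
Condition \eqref{eq:slope} gives the sign of the first bracket, and (F3) gives the same sign for the second. Hence, for all $\theta\ge0$,
\begin{equation}\label{eq:sign}
y_e>0\ \Rightarrow\ \Delta_e(\theta)\ge0,\qquad y_e<\lambda_w\nu_e\ \Rightarrow\ \Delta_e(\theta)\le0.
\end{equation}

\subsection{LP Induced Flow}

For every edge $e=vw$ and all $\theta\ge0$, set
\begin{equation}\label{eq:flow}
f_e^+(\theta)=\frac{y_e}{\lambda_v},\qquad f_e^-(\theta+\tau_e)=\frac{y_e}{\lambda_w},\qquad q_e^0=\lambda_w[\Delta_e(0)]^+,
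\end{equation}
and let $f_e^-$ vanish before time $\tau_e$.

\subsubsection{Deficit flow and steady state}
We first compute the queues and check that $f$ is feasible.

\begin{lemma}\label{lem:deficit}
The rates \eqref{eq:flow} form a deficit flow until time $\tau_{\max}$. For every $e=vw$, the waiting time is $q_e(\theta)=\lambda_w[\Delta_e(\theta)]^+$, and it is affine on $[0,\infty)$.
\end{lemma}

\begin{proof}
By \eqref{eq:wait}, the waiting time is the affine function
\[
q_e(\theta)=q_e^0+\frac{y_e}{\nu_e}\Bigl(\frac1{\lambda_v}-\frac1{\lambda_w}\Bigr)\theta .
\]
If $y_e=\lambda_w\nu_e$, then $\Delta_e\ge0$ by \eqref{eq:sign}, and this function equals $\lambda_w\Delta_e(\theta)$. The outflow rate is $\nu_e$, and the inflow rate is at least $\nu_e$ by \eqref{eq:slope}. So \eqref{eq:law} holds.

If $y_e<\lambda_w\nu_e$, then $\Delta_e\le0$ by \eqref{eq:sign}, so $q_e^0=0$. By \eqref{eq:slope} we have $y_e=0$ or $\lambda_v=\lambda_w$. In both cases the two rates are equal and less than $\nu_e$. So $q_e$ is identically zero and \eqref{eq:law} holds again.

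All rates meeting at a vertex $v$ have the denominator $\lambda_v$. From time $\tau_{\max}$ on, the net outflow of $f$ at $v$ is thus that of $y$ divided by $\lambda_v$. This is $u$ at $s$ and $0$ at intermediate vertices. At earlier times some incoming terms may be missing, which can only increase the net outflow. Since $y$ neither enters $s$ nor leaves $t$, the conditions at $s$ and $t$ hold at all times.
\qed
\end{proof}

\subsubsection{Dynamic equilibrium}
It remains to see that the candidates $\phi_v$ are correct wherever flow passes.

\begin{lemma}\label{lem:equilibrium}
Every edge with $y_e>0$ is active at all times $\theta\ge0$. Each of its end vertices $v$ has the affine cost function $c_v(\theta)=\phi_v(\theta)-\theta$.
\end{lemma}

\begin{proof}
Let $e=vw$ be any edge. The slope of $\phi_w$ is $1/\lambda_w$, so Lemma~\ref{lem:deficit} gives $\phi_w(T_e(\theta))=\phi_w(\theta+\tau_e)+[\Delta_e(\theta)]^+$. Therefore
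\begin{equation}\label{eq:key}
c_e+\phi_w(T_e(\theta))-\phi_v(\theta)=[\Delta_e(\theta)]^+-\Delta_e(\theta).
\end{equation}
The right-hand side is non-negative, and by \eqref{eq:sign} it is zero if $y_e>0$.

Follow any path from a vertex $v$ to $t$, starting at time $\theta$, and add up \eqref{eq:key} at the times when its edges are entered. The sum telescopes. As $\phi_t$ is the identity, arrival time plus tolls is at least $\phi_v(\theta)$, with equality if all edges of the path carry flow. So $c_v(\theta)=\phi_v(\theta)-\theta$ whenever a flow-carrying path leads from $v$ to $t$.

By the choice of $y$, this applies to both ends of an edge with $y_e>0$. Substituting it into \eqref{eq:key}, whose right-hand side is zero, gives \eqref{eq:active}.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:steady}]
The inflow rates in \eqref{eq:flow} are constant. Lemma~\ref{lem:deficit} shows that $f$ is a deficit flow in steady state from time $0$, and Lemma~\ref{lem:equilibrium} shows that it is a dynamic equilibrium.

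For the running time, note that the process in Lemma~\ref{lem:labels} has fewer than $|V|$ lowering steps. Each needs one minimum cut and one linear program, which finds the largest decrease that still admits a flow of value $U$. To bound the size of the labels, let $r_i$ be the final label on $S_{i-1}\setminus S_i$. The statement that $S_i$ has capacity $U$ is a linear equation in $r_1,\dots,r_i$ whose coefficients are sums of input numbers. The coefficient of $r_i$ is positive, because $S_i$ was not yet a minimum cut before $S_{i-1}$ was lowered. The system is thus triangular and nonsingular, and by Cramer's rule all $r_i$ have polynomial size. Finally, $y$ and $d$ come from the single problem \eqref{eq:LP}.
\qed
\end{proof}

\begin{example}
The following instance from \cite{RSV25} has an equilibrium that never reaches a steady state. The inflow is $u=2$, edges $1$ and $2$ lead from $s$ to $v$, and edge $3$ leads from $v$ to $t$. All capacities are $1$, we have $c_1=\tau_2=1$, and the other tolls and transit times are $0$.

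Here $U=1$ and $S_0=\{\sigma,s,v\}$. One step gives $\lambda_s=\lambda_v=\frac12$. The only feasible flow is $y=(\frac12,\frac12,1)$, the edge costs are $(1,2,0)$, and we may take $d_s=2$ and $d_v=0$. We obtain the inflow rates $(1,1,2)$ and the waiting times $(\frac12,0,\theta)$. Both routes then cost $2+\theta$.
\end{example}

\subsection{Several Sources}

Suppose that every vertex $v\ne t$ has its own inflow rate $u_v\ge0$. A deficit flow until time $T$ must now have net outflow at least $u_v$ at each such vertex, with equality from time $T$ on. All other definitions stay the same.

\begin{corollary}
Theorem~\ref{thm:steady} holds for any number of sources with a common sink.
\end{corollary}

\begin{proof}
In the proof of Lemma~\ref{lem:labels}, add an edge $\sigma v$ with $\nu_{\sigma v}=u_v$ for every $v$ with $u_v>0$. Observations (a)--(c) hold as written. Since $\{\sigma\}$ ends as a minimum cut, the maximum flows are now the feasible flows with net outflow $\lambda_vu_v$ at each $v\neq t$. Prescribe these net outflows in \eqref{eq:LP}, and use (F2) to choose $y$ as a sum of flows on simple paths to $t$. In Lemma~\ref{lem:deficit}, the net outflow of $f$ at $v\ne t$ is then $u_v$ from time $\tau_{\max}$ on and at least $u_v$ before. The rest of the proof is unchanged.
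\qed
\end{proof}

\section{Discussion}\label{sec:discussion}

The proof separates the roles of the data. Capacities and inflow rates alone determine the slopes of the functions $\phi_v$, through minimum cuts. Transit times and tolls enter only in the intercepts, through a minimum cost flow. Both parts satisfy the same sign conditions, which is why they combine into an equilibrium at all times. As in \cite{RSV25}, we obtain a whole family of steady states, since every optimal path flow in \eqref{eq:LP} and every choice of potentials will do.

We do not address whether an equilibrium that starts in the empty network approaches a steady state. The results of \cite{GRV26} answer this below the minimum cut capacity, and it would be interesting to extend them to larger inflow. Our nested cuts also depend on a common sink, so instances with different destinations would need another idea.

\end{document}
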